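# Convergence of barycentric Brownian bees to the principal Dirichlet eigenfunction in the large population limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies $N$ branching Brownian particles in $\mathbb R^d$, where each birth is followed by the removal of the particle furthest from the barycenter. We prove, in every dimension, that the population seen from its barycenter converges to the principal Dirichlet eigenfunction of an explicit ball when $N$ and time tend to infinity, in either order or simultaneously. This settles the question of the limiting shape of barycentric Brownian bees. The proof separates a slow component, the barycenter, from a fast one, the centered distribution. A second moment estimate gives tightness. The limiting values solve a free boundary problem, whose solutions we classify by moving planes.

## 1 Introduction

Branching systems with selection describe populations of constant size in which the least fit individual is removed at each birth. They go back to Brunet and Derrida [7]. For branching Brownian motion on the line with removal of the leftmost particle, the hydrodynamic limit was obtained in [9] and the limit of the stationary shape in [6].

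In the *Brownian bees* model, the removed particle is the one furthest from the origin of $\mathbb R^d$. Berestycki, Brunet, Nolen and Penington [4, 5] proved that a large swarm settles on the principal Dirichlet eigenfunction $U$ of a ball. Their analysis uses the fact that the distances to the origin form an autonomous, order-preserving system.

Addario-Berry, Lin and Tendron [1] introduced *barycentric* Brownian bees, in which distances are measured from the current barycenter. For fixed $N$, they proved that the centered process is Harris recurrent and that the barycenter satisfies an invariance principle. The large population limit was left open. The expected answer (see the discussions in [1, 5]) is that the centered swarm is again described by $U$. We know of no earlier proof in any dimension. The reduction to distances is no longer available, and one must exclude swarms that travel, oscillate or rotate.

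Our aim is to prove this convergence. We take the strategy from Champagnat and Hass [8], who derived the canonical equation of adaptive dynamics for a Moran model, building on Kurtz's averaging method [12]. They split the population into its mean and its centered distribution, control the latter through its second moment, and identify the limit by compactness and uniqueness. Their uniqueness step rests on a duality for the centered Fleming–Viot process. Ours rests on the method of moving planes [10], with the small-volume argument of Berestycki and Nirenberg [3] in the parabolic form due to Poláčik [13]. Our weak formulation of the free boundary condition follows Atar [2].

Section 2 gives the model and the results. Sections 3 and 4 contain the moment estimates and the tightness argument, and Section 5 the regularity of the limiting values. Sections 6 and 7 characterise the slow and the fast component.

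## 2 A particle system with barycentric selection

### 2.1 Parameters and assumptions of the model

Let $d\ge1$ and $N\ge3$. For a configuration $(x_1,\dots,x_N)$ in $\mathbb R^d$, set
$$m=\frac1N\sum_i x_i,\qquad r_i=|x_i-m|,\qquad R=\max_i r_i,\qquad V=\frac1N\sum_i r_i^2 .$$
The particles move as independent standard Brownian motions, and each branches at rate $1$. When particle $i$ branches, a copy of it is added and a particle furthest from
$$z_i=m+\lambda(x_i-m)$$
is removed. Ties are broken by any translation-invariant rule. We allow both $\lambda=1/(N+1)$ and $\lambda=0$, so the barycenter may be computed with or without the newborn.

We write $m^N_t,R^N_t,V^N_t$ for the above quantities at time $t$. The empirical measure is $\mu^N_t$, and $\widehat\mu^N_t$ is its translate by $-m^N_t$.

Let $B_*=B(0,R_*)$ be the ball in which the principal Dirichlet eigenvalue of $-\frac12\Delta$ equals $1$. Let $U$ be the corresponding eigenfunction, normalised as a probability density and extended by $0$. For instance, $R_*=\pi/(2\sqrt2)$ when $d=1$.

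We denote by $W_1$ the Wasserstein distance and by $g_s$ the centered Gaussian density with covariance $sI$. Unless stated otherwise, constants depend only on $d$.

### 2.2 Main results

**Theorem 2.1.** *There is a constant $C_0$ with the following property. For every $\varepsilon>0$ there exist $N_\varepsilon$ and $T_\varepsilon$ such that, for all $N\ge N_\varepsilon$, all initial configurations and all $t\ge T_\varepsilon+C_0(V_0^N)^{1/2}$,*
$$\mathbb P\Big(\sup_{0\le s\le1/\varepsilon}\big[W_1(\widehat\mu^N_{t+s},U)+|m^N_{t+s}-m^N_t|\big]>\varepsilon\Big)\le\varepsilon .$$
*Moreover, under any sequence of invariant laws of the centered process, $W_1(\widehat\mu^N,U)\to0$ and $R^N\to R_*$ in probability as $N\to\infty$.*

The proof goes through a free boundary problem. For a path $(u_t)$ of probability measures, let $m_t$ be the mean, $V_t=\langle|x-m_t|^2,u_t\rangle$, and $R_t=\sup\{|x-m_t|:x\in\operatorname{Supp}u_t\}$.

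**Definition 2.2.** A *solution* on a time interval is a weakly continuous path $(u_t)$ of probability measures with locally bounded second moments, for which there is a measurable family $(\beta_t)$ of probability measures with locally integrable second moments such that
$$\frac{d}{dt}\langle\varphi,u_t\rangle=\Big\langle\frac12\Delta\varphi+\varphi,u_t\Big\rangle-\langle\varphi,\beta_t\rangle\qquad\text{for all }\varphi\in C_c^2(\mathbb R^d), \tag{2.1}$$
in integrated form, and
$$\beta_t\big(B(m_t,R_t)\big)=0\qquad\text{for a.e. }t. \tag{2.2}$$

Balls are open. The density $U$ is a constant solution, with $\beta_t$ uniform on $\partial B_*$.

**Theorem 2.3.**

1. *Every solution on $\mathbb R$ with $\liminf_{t\to-\infty}V_t<\infty$ is a fixed translate of $U$.*
2. *For every solution on $[0,\infty)$, the barycenter $m_t$ has a limit $m_\infty$, and $u_t\to U(\cdot-m_\infty)$ in $L^1$.*

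### 2.3 Sketch and outline of the proof

**Slow-fast analysis.** As in [8], the second moment of the centered distribution has a restoring drift. Here that drift is bounded above by approximately $d-(R^2-V)$. Diffusion prevents the population from concentrating near a sphere, so $R^2-V$ is at least of order $\sqrt V$. This gives tightness uniformly in time. Seen from a late time, every limiting value is a solution on $\mathbb R$, so Theorem 2.1 reduces to Theorem 2.3.

**Difficulties encountered.** The problem has no evident comparison principle, and $R_t$ is not known to be continuous. We therefore compare a solution with its own mirror image across a hyperplane. While the barycenter stays on one side, removal preserves an excess of mass on that side. In turn, this excess keeps the barycenter on that side. Lemma 6.1 shows that this loop survives small errors, using only a one-sided modulus of continuity for $R_t$.

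**Prospects.** We do not prove uniqueness for (2.1)–(2.2) from a given initial condition. Theorem 2.3 covers all solutions, so we do not need it. We also do not obtain a rate of convergence, or the asymptotics in $N$ of the diffusion constant of [1].

## 3 Moment estimates

In this section we drop the superscript $N$ and write $L$ for the generator.

### 3.1 The moment of order 2

**Lemma 3.1.** *If particle $i$ branches, the new value $V'$ of $V$ satisfies*
$$N(V-V')\ge(R-r_i)\big(R+(1-2\lambda)r_i\big). \tag{3.1}$$
*Consequently,*
$$LV\le d-(1-2\lambda)(R^2-V). \tag{3.2}$$

*Proof.* Let $\rho$ be the distance from $z_i$ to the removed particle, and let $\sigma=|x_i-z_i|=(1-\lambda)r_i$.

If $\lambda=0$, computing the new sum of squares around $m$ gives $NV'\le NV+\sigma^2-\rho^2$. If $\lambda=1/(N+1)$, adding one point and then removing one gives
$$NV'=NV+\frac N{N+1}r_i^2-\frac{N+1}N\rho^2=NV-\frac{N+1}N(\rho^2-\sigma^2).$$
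In both cases $N(V-V')\ge(\rho-\sigma)(\rho+\sigma)$. Since $\rho\ge R-\lambda r_i$, this proves (3.1).

The right-hand side of (3.1) is at least $(1-2\lambda)(R^2-r_i^2)$. The Brownian motions give $V$ the drift $d(1-1/N)$ and the quadratic variation rate $4V/N$. Summing over $i$ gives (3.2). ∎

### 3.2 Non-concentration near spheres

Let $h=1/(12d)$. A *shell* is a set $\{x:r-h\le|x-z|\le r\}$, with $z$ and $r$ arbitrary.

A line parallel to a coordinate axis meets a sphere at most twice, and a unit normal $n$ satisfies $1\le\sum_j|n_j|$. Hence the integral of $g_1$ over any sphere is at most $d$, and
$$e\int_S g_1\le edh<\frac14\qquad\text{for every shell }S. \tag{3.3}$$

Let $G_t$ be the event that every shell has $\mu_t$-mass at most $1/2$.

**Lemma 3.2.** *For $t\ge1$, we have $\mathbb P(G_t^c\mid\mathcal F_{t-1})\le C\sqrt{\log N/N}$.*

*Proof.* Condition on time $t-1$. The particles at time $t$ form a subset of $N$ independent branching Brownian motions without selection. Let $M_i$ be the size of the $i$-th family and $Z_i(S)$ its number of particles in $S$. By (3.3), $\mathbb EZ_i(S)\le1/4$.

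Balls have Vapnik–Chervonenkis dimension $d+1$. By Sauer's lemma, shells therefore cut out at most $(M+1)^{2d+2}$ subsets of the $M=\sum_iM_i$ particles. Symmetrisation and the maximal inequality for Rademacher sums give
$$\mathbb E\sup_S\Big|\sum_i\big(Z_i(S)-\mathbb EZ_i(S)\big)\Big|\le C\,\mathbb E\Big[\Big(\sum_iM_i^2\Big)^{1/2}\sqrt{\log(M+1)}\Big]\le C\sqrt{N\log N}.$$
Markov's inequality concludes the proof. ∎

### 3.3 A bound uniform in time

Set $Y=\sqrt{1+V}$ and $\gamma=h/64$.

**Proposition 3.3.** *For $N$ large enough, any initial configuration and all $t\ge0$,*
$$\mathbb E\,e^{Y_t}\le C\big(1+e^{Y_0-\gamma t}\big).$$
*In particular, $\mathbb E\,e^Y\le C$ under any invariant law of the centered process.*

*Proof. Step 1. Drift inequality.* The continuous part of $Y$ has drift at most $d/(2Y)$ and quadratic variation rate at most $1/N$. By (3.1), all jumps of $Y$ are nonpositive. When $V\ge1$, the jump caused by particle $i$ satisfies
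$$Y-Y'\ge\frac{R(R-r_i)}{2NY}\ge\frac{R-r_i}{4N}.$$
On $G_t$, at least $N/2$ particles satisfy $R-r_i>h$. Their jumps contribute at most $-(h/16)e^Y$ to $Le^Y$. For $N$ large we obtain
$$Le^Y\le\big(-2\gamma+4\gamma\mathbf 1_{G_t^c}\big)e^Y+C,\qquad Le^{2Y}\le Ce^{2Y}. \tag{3.4}$$

*Step 2. Conclusion.* Let $f(t)=\mathbb Ee^{Y_t}$. The second inequality in (3.4) gives $f\le Cf(0)$ on $[0,1]$. With Lemma 3.2 and the Cauchy–Schwarz inequality, it also gives
$$\mathbb E\big[e^{Y_t}\mathbf 1_{G_t^c}\big]\le\delta_Nf(t-1),\qquad\text{where }\delta_N\to0.$$
The first inequality in (3.4) then yields, for $t\ge1$,
$$f(t)\le e^{-2\gamma(t-1)}f(1)+\int_1^te^{-2\gamma(t-r)}\big(4\gamma\delta_Nf(r-1)+C\big)\,dr .$$
When $\delta_N$ is small, induction over unit time intervals gives the announced bound.

If $\pi$ is invariant, then for each $K$,
$$\pi(e^Y\wedge K)\le\pi\big(C(1+e^{Y-\gamma t})\wedge K\big).$$
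Let $t\to\infty$ and then $K\to\infty$. ∎

## 4 Tightness

**Proposition 4.1.** *Consider systems of sizes $N_k\to\infty$, defined on time intervals $[-T_k,\infty)$ with $T_k\to\infty$. Assume that $\sup_{k,t}\mathbb EV_t^{N_k}<\infty$, and translate space so that $m_0^{N_k}=0$.*

*Then the paths $(\mu_t^{N_k})$ are tight on compact time intervals, for the Skorohod topology associated with $W_1$. Every limiting value is almost surely a $W_1$-continuous solution on $\mathbb R$ with $\liminf_{t\to-\infty}V_t<\infty$.*

*Proof.* Fix a window $[-T,T]$. We may center the system at time $-T$ instead of $0$. This preserves martingale properties, and the two centerings differ by a continuous operation. Let $\beta^k(dt,dx)$ put mass $1/N_k$ at the time and position of each removal.

*Step 1. Bounds.* By (3.2), $V_t+d(T-t)$ is a nonnegative supermartingale, so $\sup_{|t|\le T}V_t$ is tight. The same inequality gives
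$$\mathbb E\int_{-T}^TR_t^2\,dt\le C_T,\qquad\text{hence}\qquad\mathbb E\int|x-m_{t-}|^2\,\beta^k(dt,dx)\le C_T.$$
The barycenter has drift bounded by $2R_t$, and its martingale part has variance $O(1/N_k)$. It is therefore tight, with continuous limits. The measures $\beta^k$ are then tight, and so are their second moments. Their time marginals are rescaled Poisson processes and converge to Lebesgue measure.

*Step 2. The equation.* For $\varphi\in C_c^2$, the process
$$\langle\varphi,\mu_t\rangle-\langle\varphi,\mu_{-T}\rangle-\int_{-T}^t\Big\langle\frac12\Delta\varphi+\varphi,\mu_r\Big\rangle dr+\int_{(-T,t]\times\mathbb R^d}\varphi\,d\beta^k$$
is a martingale with variance $O(1/N_k)$. Thus $\langle\varphi,\mu_t\rangle$ is tight, with continuous limits.

Sets of probability measures with bounded second moment are $W_1$-compact. Jakubowski's criterion [11] says that compact containment, together with tightness of the images under a separating family of continuous functions closed under addition, implies tightness. It applies here. Any joint limit $(u_t,\ dt\,\beta_t(dx))$ satisfies (2.1), and Fatou's lemma gives the moment conditions of Definition 2.2.

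*Step 3. The boundary condition.* When a particle at $x$ is removed, every particle $y$ satisfies $|y-m|\le|x-m|+2R/N_k$. Therefore
$$\iint 1\wedge\big(|y-m_{t-}|-|x-m_{t-}|\big)_+\ \mu_{t-}(dy)\,\beta^k(dt,dx)\longrightarrow0$$
in probability. The integrand is bounded and Lipschitz, so the corresponding integral vanishes in the limit. This is (2.2).

Finally, Fatou's lemma gives $\sup_t\mathbb EV_t<\infty$ for the limit, and then $\liminf_{t\to-\infty}V_t<\infty$ almost surely. ∎

## 5 Regularity of the limiting values

By truncation, (2.1) extends to smooth time-dependent test functions of quadratic growth. Set $Q_t=\langle|x-m_t|^2,\beta_t\rangle$. By (2.2), $Q_t\ge R_t^2$. For a.e. $t$,
$$|m_t'|\le\sqrt{Q_t},\qquad V_t'=d+V_t-Q_t. \tag{5.1}$$
Testing against solutions of the backward heat equation also gives
$$u_t\le e^s\,g_s*u_{t-s}. \tag{5.2}$$
The function $R_t$ is lower semicontinuous, because $u_t$ and $m_t$ are continuous.

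**Lemma 5.1.** *There are positive constants $\overline V,r_0,\overline R,C$ with the following property. Every solution on $[0,\infty)$ satisfies the bounds below from some time on, and every solution on $\mathbb R$ with $\liminf_{t\to-\infty}V_t<\infty$ satisfies them at all times. For $0\le s\le1$ and $|y|\le1$,*
$$\|u_t\|_\infty\le C,\qquad V_t\le\overline V,\qquad r_0\le R_t\le\overline R, \tag{5.3}$$
$$|m_{t+s}-m_t|\le Cs^{1/2},\qquad R_{t+s}\le R_t+Cs^{1/3}, \tag{5.4}$$
$$\|u_t(\cdot+y)-u_t\|_1\le C|y|^{2/3},\qquad\|u_{t+s}-u_t\|_1\le Cs^{1/3}. \tag{5.5}$$

We call a solution *regular* on an interval if it satisfies (5.3)–(5.5) there.

*Proof. Step 1. Density and variance.* Once the solution has existed for one unit of time, (5.2) bounds its density, and hence bounds $R_t$ from below. By (3.3), each shell then has mass at most $1/4$. Thus
$$R_t^2-V_t\ge\frac h2R_t\ge\frac h2\sqrt{V_t}.$$
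By (5.1), $V'\le-d$ whenever $V\ge\overline V:=(4d/h)^2$. This gives the bound on $V$ in both cases of the statement. It follows that
$$\int_t^{t+1}Q_r\,dr\le d+2\overline V, \tag{5.6}$$
which proves the bound on the increments of $m$.

*Step 2. Continuity in $L^1$.* Comparing masses in (5.2) gives $\|u_t-e^sg_s*u_{t-s}\|_1=e^s-1$. Hence
$$\|u_t(\cdot+y)-u_t\|_1\le C\big(s+|y|s^{-1/2}\big).$$
Taking $s=|y|^{2/3}$ gives the first bound in (5.5). The second follows from
$$\|u_{t+s}-u_t\|_1\le2(e^s-1)+\|g_s*u_t-u_t\|_1 .$$

*Step 3. The radius.* Fix $t_0$ with $R_{t_0}<\infty$, and let $t_1=t_0+s$. For a Brownian motion $W$ started at $0$, use the test function
$$\varphi(t,x)=e^{t_1-t}\,\mathbb P\big(|x+W_{t_1-t}-m_{t_0}|\ge R_{t_0}+s^{1/3}\big).$$
It solves $(\partial_t+\frac12\Delta+1)\varphi=0$. It is at least $1/2$ outside $B(m_{t_0},R_{t_0}+s^{1/3})$, because the complement of a ball contains a half-space through each of its points. By (2.1),
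$$\int_{t_0}^{t_1}\langle\varphi,\beta_t\rangle\,dt\le e\,\mathbb P\big(|W_s|\ge s^{1/3}\big)<\frac{s^2}2$$
for $s$ below a constant $s_0$.

By (2.2) and the bound on the increments of $m$, after decreasing $s_0$, the times in $[t_0,t_1]$ at which $R_t>R_{t_0}+2s^{1/3}$ have measure less than $s^2$. So some $t'\in(t_1-s^2,t_1)$ satisfies $R_{t'}\le R_{t_0}+2s^{1/3}$.

Repeat the argument from $t'$, keeping $t_1$ fixed. The resulting times increase to $t_1$, and lower semicontinuity gives
$$R_{t_1}\le R_{t_0}+2\sum_{k\ge0}s^{2^k/3}\le R_{t_0}+Cs^{1/3}.$$
Finitely many such steps cover all $s\le1$. By (5.6), each unit interval contains a time at which $R_t^2\le d+2\overline V$. This gives $\overline R$. ∎

**Lemma 5.2.** *Let $u^k$ be regular solutions on intervals increasing to $\mathbb R$, with $m^k_0$ bounded. Then a subsequence converges in $L^1$, locally uniformly in time, to a regular solution on $\mathbb R$.*

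*Proof.* Compactness follows from (5.3)–(5.5), and the measures $dt\,\beta_t^k$ are tight by (5.6). Conditions (2.1) and (2.2) pass to the limit as in Proposition 4.1. The limit satisfies $V\le\overline V$, so it is regular by Lemma 5.1. ∎

## 6 Characterisation of the limit slow component

Fix a unit vector $\omega$ and $a\in\mathbb R$. Let $H=\{x:\omega\cdot x<a\}$, and let $\bar x$ be the mirror image of $x$ in $\partial H$. For $x\in H$, define
$$w_t(x)=u_t(x)-u_t(\bar x),\qquad D_{\omega,a}(t)=\int_Hw_t^- .$$
The positive and negative parts $w^\pm$ are extended by $0$ outside $H$. We have
$$a-\omega\cdot m_t=\int_H(a-\omega\cdot x)\,w_t(x)\,dx. \tag{6.1}$$
For regular solutions, (5.3) and (5.5) give
$$|D_{\omega,a}(t)-D_{\omega,a'}(t)|\le C|a-a'|^{2/3}\qquad\text{for }|a-a'|\le1. \tag{6.2}$$

The results of this section rest on the following lemma, proved in Section 6.2.

**Lemma 6.1.** *For every $\eta>0$ there is $\varepsilon(\eta)>0$ with the following property. Suppose that $u$ is regular on $[t_0,\infty)$ and that*
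$$a-\omega\cdot m_{t_0}\ge\eta,\qquad D_{\omega,a}(t_0)\le\varepsilon(\eta).$$
*Then $\omega\cdot m_t<a$ and $D_{\omega,a}(t)\le Ce^{-(t-t_0)}$ for all $t\ge t_0$.*

### 6.1 Convergence of the barycenter and radial symmetry

**Proposition 6.2.** *If $u$ is regular on $[0,\infty)$, then $m_t$ has a limit $m_\infty$. Moreover, $D_{\omega,a}(t)\to0$ whenever $a\ge\omega\cdot m_\infty$.*

*Proof.* Fix $\omega$, and let $A=\{a:D_{\omega,a}(t)\to0\}$. This set is closed by (6.2).

If $a\ge\omega\cdot m_0+\overline R+1$, then $D_{\omega,a}(0)=0$. Lemma 6.1 gives $a\in A$ and $\omega\cdot m_t<a$ for all $t$. Applying this in all directions shows that $m_t$ is bounded. By (6.1), every $a\in A$ then satisfies $a\ge\limsup_t\omega\cdot m_t$. Hence
$$\alpha=\inf\{a:[a,\infty)\subset A\}$$
is finite, belongs to $A$, and is at least $\limsup_t\omega\cdot m_t$.

Suppose that $\alpha-\omega\cdot m_t\ge2\eta>0$ at arbitrarily large times. Choose such a time with $D_{\omega,\alpha}(t)\le\varepsilon(\eta)/2$. By (6.2), Lemma 6.1 applies at that time to every $a$ in a left neighbourhood of $\alpha$. This contradicts the definition of $\alpha$. Thus $\omega\cdot m_t\to\alpha$. ∎

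**Proposition 6.3.** *If $u$ is regular on $\mathbb R$, then $m_t$ is constant and each $u_t$ is radially symmetric about it.*

*Proof.* By Lemma 5.2, there are $s_k\to-\infty$ such that $u_{s_k+t}(\cdot+m_{s_k})$ converges to a regular solution $\widetilde u_t$. Fix $\omega$ and $\eta>0$, and let $\alpha=\omega\cdot\widetilde m_\infty$. By Proposition 6.2, there is a time $t$ at which
$$|\omega\cdot\widetilde m_t-\alpha|<\eta/2,\qquad\widetilde D_{\omega,\alpha+\eta}(t)<\varepsilon(\eta/2),\qquad\widetilde D_{-\omega,-\alpha+\eta}(t)<\varepsilon(\eta/2).$$
For large $k$, the same inequalities hold for $u$ at time $s_k+t$, with $\alpha$ replaced by $\alpha_k=\alpha+\omega\cdot m_{s_k}$. Lemma 6.1, applied in both directions, gives for all $r\ge s_k+t$
$$|\omega\cdot m_r-\alpha_k|<\eta,\qquad D_{\omega,\alpha_k+\eta}(r)\le Ce^{-(r-s_k-t)}.$$

Letting $k\to\infty$ and then $\eta\to0$ in the first inequality shows that $m$ is constant. Take it to be $0$, so that $|\alpha_k|<\eta$. The second inequality and (6.2) give $D_{\omega,0}(r)\le C\eta^{2/3}$ for every small $\eta$.

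Thus $w_r\ge0$ when $a=0$. Since the left-hand side of (6.1) vanishes, $w_r=0$. So $u_r$ is invariant under every reflection through the origin. ∎

### 6.2 Proof of Lemma 6.1

Write $D=D_{\omega,a}$. The identity
$$|\bar x-m_t|^2-|x-m_t|^2=4(a-\omega\cdot x)(a-\omega\cdot m_t) \tag{6.3}$$
shows that, when $m_t\in H$, the function $w_t^-$ vanishes outside $B(m_t,R_t)$. Its support also satisfies $a-\omega\cdot x\le\overline R$.

*Step 1. Two comparison inequalities.* Assume that $m_r\in H$ for all $r\in[s,t]$. We first claim that
$$w_t^-\le e^{t-s}g_{t-s}*w_s^- . \tag{6.4}$$

Convolve in space with a smooth radial probability density supported in $B(0,\epsilon)$, where $\epsilon<r_0$. The function $w^\epsilon$ is smooth in $x$, is Lipschitz in time and vanishes on $\partial H$. Kato's inequality gives, in $H$,
$$\Big(\partial_r-\frac12\Delta-1\Big)(w^\epsilon)^-\le\mathbf 1_{\{w^\epsilon<0\}}\beta^\epsilon_r .$$
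Where the right-hand side is nonzero, we have $|x-m_r|\ge R_r-\epsilon$ and $|\bar x-m_r|\le R_r+\epsilon$. By (6.3), this forces
$$a-\omega\cdot x\le\frac{\overline R\,\epsilon}{a-\omega\cdot m_r}.$$

Let $P^K$ denote the Dirichlet heat semigroup of an open set $K$. Test against $e^{t-r}P^H_{t-r}f$, with $0\le f\in C_c^\infty(H)$. This test function is bounded by a multiple of $a-\omega\cdot x$, so the right-hand side contributes $O(\epsilon)$. Letting $\epsilon\to0$ gives $w_t^-\le e^{t-s}P^H_{t-s}w_s^-$, which implies (6.4).

Next, let $K\subset H$ be open and contained in $B(m_r,R_r)$ for all $r\in[s,t]$. By (2.2), $(\partial_r-\frac12\Delta-1)w\ge0$ in $K$. By (6.4), the function $w_r+e^{r-s}g_{r-s}*w_s^-$ is therefore a nonnegative supersolution of the heat equation in $K$. It equals $w_s^+$ at time $s$. Hence
$$w_t\ge P^K_{t-s}w_s^+-e^{t-s}g_{t-s}*w_s^-\qquad\text{on }K. \tag{6.5}$$

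We will use one standard fact about $P^K$. If $K$ is convex with diameter at most $2\overline R$, then its kernel at time $\tau$, between two points at distance at least $\delta$ from $\partial K$, is bounded below by a positive constant depending only on $d,\delta,\tau$. Indeed, $K$ contains the $\delta$-neighbourhood of the segment joining them. The bound is uniform for $\tau$ in compact subsets of $(0,\infty)$.

*Step 2. The positive part decays at a bounded rate.* Define
$$K_t=B\Big(m_t-\frac{r_0}2\omega,\frac{r_0}8\Big),\qquad I(t)=\int_{K_t}w_t^+ .$$
Choose $\tau\in(0,1]$ so that $m$ moves by at most $r_0/16$ in time $\tau$. Suppose that $m_s\in H$, and let $K=B(m_s-\frac{r_0}2\omega,\frac{r_0}4)$.

The ball $K$ is at distance at least $r_0/4$ from $\partial H$. For $r\in[s,s+\tau]$, it is contained in $B(m_r,R_r)$, and it contains $K_r$ at distance at least $r_0/16$ from its boundary. So (6.5) gives a constant $c_0\in(0,1]$ such that, as long as $m$ remains in $H$,
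$$\int_Kw_r^+\ge c_0I(s)-eD(s)\qquad\text{for }r\in[s,s+\tau], \tag{6.6}$$
$$I(r)\ge c_0I(s)-eD(s)\qquad\text{for }r\in[s+\tau/2,s+\tau]. \tag{6.7}$$
Combining (6.1), (6.4) and (6.6), we obtain
$$a-\omega\cdot m_r\ge\frac{r_0}4\big(c_0I(s)-eD(s)\big)-e\overline R\,D(s). \tag{6.8}$$

*Step 3. Spreading of positivity.* Let $0<\delta\le r_0/16$. By (5.4) and (5.5), there is $\tau_\delta\in(0,\tau/2]$ such that, for $r\in[t-\tau_\delta,t]$,
$$|m_r-m_t|\le\delta/2,\qquad R_r\ge R_t-\delta/2,\qquad\|u_r-u_t\|_1\le\delta .$$
The convex set $H\cap B(m_t,R_t-\delta)$ is then contained in $B(m_r,R_r)$ throughout this interval. Define
$$E_t^\delta=\{x:|x-m_t|\le R_t-2\delta,\ \omega\cdot x\le a-\delta\}.$$
If $m$ stays in $H$ on $[t-\tau_\delta,t]$, then $E_t^\delta$ contains $K_r$ for all $r$ in this interval. Moreover, (6.5) gives positive constants $c_\delta,C_\delta$ such that
$$w_t\ge c_\delta\int_{E_t^\delta}w^+_{t-\tau_\delta}-C_\delta D(t-\tau_\delta)\qquad\text{on }E_t^\delta. \tag{6.9}$$
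The set $(H\cap B(m_t,R_t))\setminus E_t^\delta$ has volume at most $C_1\delta$, for a constant $C_1$.

*Step 4. The negative part decays faster.* Fix $\delta$ so small that
$$C_1\delta\cdot e(2\pi\tau)^{-d/2}\le c_0/4 .$$
We claim that, for a small enough constant $\varepsilon_1>0$, the property
$$m_s\in H,\qquad I(s)>0,\qquad D(s)\le\varepsilon_1I(s) \tag{6.10}$$
passes from $s$ to $t=s+\tau$.

For small $\varepsilon_1$, the right-hand side of (6.8) is positive. By continuity, $m$ therefore stays in $H$ on $[s,t]$. By (6.7), both $I(t-\tau_\delta)$ and $I(t)$ are at least $c_0I(s)/2$.

After decreasing $\varepsilon_1$, inequalities (6.9) and (6.4) give $w_t\ge0$ on $E_t^\delta$. So $w_t^-$ is supported by a set of volume at most $C_1\delta$. By (6.4), it is bounded by $e(2\pi\tau)^{-d/2}D(s)$. Hence
$$D(t)\le\frac{c_0}4D(s),\qquad I(t)\ge\frac{c_0}2I(s),$$
which proves the claim.

Once (6.10) holds, $m$ stays in $H$ forever, and $D$ is divided by at least $4$ in each period $\tau\le1$. Between these times, (6.4) bounds its growth by a factor $e$.

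*Step 5. Initialisation.* We have
$$\int_Hw^+_{t_0}\ge\kappa:=\min\big(1,\eta/(2\overline R)\big).$$
Indeed, if $a-\omega\cdot m_{t_0}\le\overline R$, this follows from (6.1). Otherwise $w_{t_0}=u_{t_0}$ on $H$, and the integral is $1$.

Take $\delta'\le\min(\eta,r_0/16)$ and $t=t_0+\tau_{\delta'}$. Then $m$ stays in $H$ on $[t_0,t]$. Since $w^+\le u$ and the density is bounded,
$$\int_{H\setminus E_t^{\delta'}}w_{t_0}^+\le\delta'+u_t\big(H\setminus E_t^{\delta'}\big)\le C\delta'.$$
Choose $\delta'$, depending only on $\eta$ and $d$, so that this is at most $\kappa/2$. Then (6.9) and (6.4) give positive constants $c_\eta,C_\eta$ with
$$I(t)\ge c_\eta-C_\eta D(t_0),\qquad D(t)\le eD(t_0).$$
If $\varepsilon(\eta)$ is small enough, (6.10) holds at time $t$. Step 4 completes the proof. ∎

## 7 Characterisation of the limit fast component

### 7.1 Identification of the radial profile

**Proposition 7.1.** *If $u$ is regular on $\mathbb R$, then it is a fixed translate of $U$.*

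*Proof.* By Proposition 6.3, we may assume that $m_t=0$ and that $u_t$ is radial for all $t$.

*Step 1. The solution is no more concentrated than $U$.* Fix $t$. Let $f$ be smooth, radial, nonincreasing in $|x|$, and supported in the interior of $B_*$. For $s\le t$, let $\varphi_s$ solve
$$\Big(\partial_s+\frac12\Delta+1\Big)\varphi=0\quad\text{in }B_*,\qquad\varphi_t=f,$$
with Neumann boundary conditions. The maximum principle, applied to the radial derivative, shows that $\varphi_s$ is nonincreasing in $|x|$.

Let $b(s)$ be its boundary value, and set $\psi_s=(\varphi_s-b(s))\mathbf 1_{B_*}\ge0$. This function is $C^1$ with bounded second derivatives, so it is an admissible test function by mollification. It satisfies
$$\Big(\partial_s+\frac12\Delta+1\Big)\psi=k(s)\mathbf 1_{B_*},\qquad k(s)=-b'(s)-b(s)=\frac12\partial_r^2\varphi_s(R_*)\ge0 .$$
Using (2.1) for both $u$ and $U$, we obtain
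$$\frac d{ds}\langle\psi_s,u_s-U\rangle=k(s)\big(u_s(B_*)-1\big)-\langle\psi_s,\beta_s\rangle\le0. \tag{7.1}$$

A partial derivative of a nonconstant radial Neumann eigenfunction is a sign-changing Dirichlet eigenfunction. Every positive radial Neumann eigenvalue of $-\frac12\Delta$ in $B_*$ is therefore larger than $1$. Hence $\|\psi_s\|_\infty\to0$ as $s\to-\infty$, and (7.1) gives $\langle f,u_t-U\rangle\le0$. It follows that
$$u_t(B(0,r))\le U(B(0,r))\quad\text{for }r<R_*,\qquad\text{and thus}\qquad R_t\ge R_*. \tag{7.2}$$

*Step 2. A monotone quantity.* In the sense of distributions, $(\frac12\Delta+1)U$ is a positive multiple of surface measure on $\partial B_*$. Also, $\langle U,\beta_t\rangle=0$ by (7.2) and (2.2). Testing (2.1) with mollifications of $U$ shows that $t\mapsto\langle U,u_t\rangle$ is nondecreasing.

By Lemma 5.2, let $\widetilde u$ be a limit of $u_{s_k+\cdot}$ with $s_k\to-\infty$. It is a regular radial solution, and $\langle U,\widetilde u_t\rangle$ is constant.

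The set $\{(t,x):|x|<\widetilde R_t\}$ is open, and on it $\widetilde u$ solves $\partial_t\widetilde u=\frac12\Delta\widetilde u+\widetilde u$. So $\widetilde u$ is smooth there, and it is positive by the strong maximum principle. If $\widetilde R_t>R_*$ at some time, the surface term above would make $\langle U,\widetilde u_t\rangle$ strictly increasing near that time. Together with (7.2), this gives $\widetilde R_t=R_*$ for all $t$.

Equality then holds in (7.1) for $\widetilde u$. Hence $\langle f,\widetilde u_t-U\rangle=0$ for every $f$ as in Step 1, and $\widetilde u_t=U$.

*Step 3. Conclusion.* By monotonicity, $\langle U,u_t\rangle\ge\langle U,U\rangle$ for all $t$. On the other hand,
$$\langle U,U-u_t\rangle=\int_0^{R_*}\big(-\partial_rU(r)\big)\big[U(B(0,r))-u_t(B(0,r))\big]\,dr .$$
The first factor is positive on $(0,R_*)$, and the second is nonnegative by (7.2). The second factor must therefore vanish. Since $u_t$ is radial, $u_t=U$. ∎

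### 7.2 End of the proofs of Theorems 2.1 and 2.3

*Proof of Theorem 2.3.* Part 1 follows from Lemma 5.1 and Proposition 7.1.

For part 2, the solution is eventually regular, so $m_t\to m_\infty$ by Proposition 6.2. By Lemma 5.2 and part 1, every sequence of times tending to infinity has a subsequence along which $u_t$ converges in $L^1$ to a translate of $U$. That translate has mean $m_\infty$. ∎

*Proof of Theorem 2.1. Step 1. Arbitrary initial conditions.* Let $C_0=1/\gamma$. Take any $N_k\to\infty$, any initial configurations, and times $t_k$ with
$$t_k-C_0\big(V_0^{N_k}\big)^{1/2}\to\infty .$$
By Proposition 3.3, $\mathbb EV_t^{N_k}$ is bounded uniformly for $t\ge C_0(V_0^{N_k})^{1/2}$. Proposition 4.1 therefore applies after shifting time by $t_k$ and space by $m_{t_k}^{N_k}$.

By Theorem 2.3, the only limiting value is the constant path $U$. The shifted processes thus converge to $U$ in probability, uniformly on compact time intervals, for $W_1$. Their barycenters converge to $0$ in the same sense. Since the sequences were arbitrary, the first assertion follows.

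*Step 2. Invariant laws.* Propositions 3.3 and 4.1 also apply to stationary centered processes. Hence $W_1(\widehat\mu^N,U)\to0$ in probability.

Let $X_N=(R^N)^2-V^N\ge0$. By (3.2) and stationarity,
$$\mathbb EX_N\le\frac d{1-2\lambda}=d+o(1).$$
In particular $R^N$ is tight, so $V^N$ converges in probability to $V_*=\langle|x|^2,U\rangle$. Convergence to $U$ also gives $\mathbb P(R^N<R_*-\varepsilon)\to0$ for every $\varepsilon>0$.

Applying (5.1) to $U$ yields $R_*^2-V_*=d$. Thus $\mathbb P(X_N<d-\varepsilon)\to0$ for every $\varepsilon>0$. Together with the bound on $\mathbb EX_N$, this forces $X_N\to d$ in probability. Therefore $R^N\to R_*$ in probability. ∎
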